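# Exact equivalence of two-time and single-time kinetic theories of Bose-Einstein condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kadanoff-Baym equations of a trapped, condensed Bose gas are known to reduce to a single-time kinetic theory under the Markov approximation or the generalized Kadanoff-Baym ansatz. We show that neither is needed. For any finite number of trap modes, the self-consistent second-order Beliaev equations are equivalent to an autonomous Hamiltonian system for single-time amplitudes, at every coupling strength and for all times. The two-time Green's functions are overlaps of these amplitudes. Keeping finitely many amplitudes gives memory-free closures that conserve energy and particle number exactly, cannot blow up, and converge to the two-time solution on every finite time interval. The number of variables needed is polynomial in the time and in the logarithm of the inverse error. Locally in time, equivalence and convergence extend to every $\Phi$-derivable approximation with finitely many diagrams.

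## I. Introduction

Collisions feed a condensate, damp its motion, and bring the surrounding cloud toward equilibrium. Two kinds of kinetic theory describe these processes. The approach of Kadanoff and Baym [1], extended to condensed gases in Refs. [2], follows functions of two times through equations with memory. The approach of Walser *et al.* [3] follows density matrices that depend on one time. Wachter *et al.* [4] showed that the two agree at second order in the interaction, once the Markov approximation is imposed on the Green's functions.

Must the memory be approximated before a closed single-time description becomes possible? Later equivalences weaken the approximation but retain one. The generalized Kadanoff-Baym ansatz [5] with Hartree-Fock propagators is equivalent to the time-local G1–G2 scheme [6], which also exists for bosons [7]. This scheme omits the collisional damping of the internal propagators, and it can lose positivity and become unstable [8]. A recent factorized version preserves positivity at a reduced level of self-consistency [9]. The fully self-consistent equations are still regarded as requiring the complete two-time history [10].

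The work closest to ours is the auxiliary-bath method of Balzer and Eckstein and related constructions [11]. They represent a given self-energy by noninteracting modes with time-dependent couplings. For a self-consistent self-energy, those couplings must be extracted from two-time functions as the propagation proceeds.

We construct one time-independent Hamiltonian that generates the entire self-consistent solution. We then show that its finite restrictions are conserving and converge to that solution. To our knowledge, no earlier single-time closure has both properties. Some ingredients have precedents. The Langevin form of the Kadanoff-Baym equations is due to Greiner and Leupold [12], and self-energies were written as squares of half-diagrams in Refs. [13]. Kraichnan realized self-consistent approximations by random-coupling models [14]. Nested auxiliary spaces occur in equilibrium second-order theory [15], and trees describe operator growth in melonic models [16].

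## II. Nonequilibrium Green's Functions

We keep $n$ trap modes, as in Ref. [4], and set $\hbar=1$. With $\hat a_k=(\hat q_k+i\hat p_k)/\sqrt2$, the quadratures $\hat x=(\hat q,\hat p)$ obey

$$[\hat x_a,\hat x_b]=iJ_{ab},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Up to a constant, a Hamiltonian with binary interactions reads

$$\hat H=\tfrac12K_{ab}\hat x_a\hat x_b+\tfrac1{24}V_{abcd}\hat x_a\hat x_b\hat x_c\hat x_d . \tag{1}$$

Repeated indices are summed from $1$ to $2n$. The tensors $K$ and $V$ are real and totally symmetric, and $K$ includes the shift from normal to symmetric ordering. Number conservation means that both are invariant under $\hat x\to e^{\theta J}\hat x$. We assume nothing about the size or sign of $V$.

The variables of the two-time theory are the mean field $\phi=\langle\hat x\rangle$ and the fluctuation function

$$W_{ab}(t,s)=\langle\delta\hat x_a(t)\,\delta\hat x_b(s)\rangle,\qquad W=F+\tfrac i2R,\qquad W(s,t)=W(t,s)^\dagger , \tag{2}$$

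with $F$ and $R$ real. The condensate enters through $C(t,s)=\phi(t)\phi(s)^T$. The spinor variables of Ref. [4] are

$$\chi=\Lambda\phi,\qquad i\tilde g^>=\Lambda W\Lambda^\dagger,\qquad i\tilde g^<=\Lambda W^*\Lambda^\dagger,\qquad \Lambda=\frac1{\sqrt2}\begin{pmatrix}1&i\\1&-i\end{pmatrix}.$$

Thus $W$ contains both the normal and the anomalous averages.

At equal times, the particle number is $N=\frac12(|\phi|^2+\operatorname{Tr}F-n)$. The Hartree-Fock-Bogoliubov energy and self-energy are

$$E_{\rm HF}=\tfrac12K_{ab}(C+F)_{ab}+\tfrac1{24}V_{abcd}\,(C_{ab}C_{cd}+6C_{ab}F_{cd}+3F_{ab}F_{cd}), \tag{3}$$

$$h_{ab}=K_{ab}+\tfrac12V_{abcd}(C+F)_{cd}. \tag{4}$$

We start at $t=0$ from an uncorrelated state, with arbitrary $\phi(0)$ and any $W(0,0)=F_0+\frac i2J\ge0$.

## III. Kadanoff-Baym Equations

In these variables, the equations for the condensate and the fluctuations are

$$\dot\phi=J\,[\,\partial_\phi E_{\rm HF}+\zeta(t)\,], \tag{5}$$

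$$\partial_tW(t,t')=J\Big[h(t)W(t,t')+\int_0^t\!ds\,\Sigma_R(t,s)W(s,t')-\int_0^{t'}\!ds\,\Sigma(t,s)R(s,t')\Big]. \tag{6}$$

Here $\Sigma=\Sigma_F+\frac i2\Sigma_R$ is the greater collisional self-energy, with $\Sigma_F$ and $\Sigma_R$ real, and $\zeta$ is the collisional force on the condensate. A solution is a continuously differentiable pair $(\phi,W)$ with the symmetry in Eq. (2).

To write the self-energies, we abbreviate

$$\{A_1A_2A_3\}_{aa'}=V_{abcd}V_{a'b'c'd'}(A_1)_{bb'}(A_2)_{cc'}(A_3)_{dd'},\qquad A\cdot A'=A_{ab}A'_{ab}.$$

The number $A_0\cdot\{A_1A_2A_3\}$ is symmetric in its four matrices. Products and powers inside braces always refer to this contraction. The second-order Beliaev approximation of Ref. [4], including exchange, is

$$\Sigma=\tfrac16\{W^3\}+\tfrac12\{CW^2\},\qquad \zeta(t)=\int_0^t\!ds\,S_R(t,s)\phi(s),\qquad S_R=\tfrac13\operatorname{Im}\{W^3\}. \tag{7}$$

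Its total energy is $E_{\rm HF}+E_c$, where

$$E_c(t)=2\operatorname{Im}\int_0^t\!ds\,\big(\tfrac1{24}W+\tfrac16C\big)\cdot\{W^3\}. \tag{8}$$

All kernels in Eqs. (7) and (8) have arguments $(t,s)$.

These equations have at most one solution. Let $\Delta(t)$ be the largest difference between two solutions on $[0,t]^2$. For $t\ge t'$, we obtain $W(t,t')$ by integrating along the time diagonal up to $t'$ and then integrating Eq. (6) from $t'$ to $t$. At time $s$, the integrands are polynomials in the data on $[0,s]^2$, and the same holds for Eq. (5). Hence $\Delta(t)\le{\rm const}\int_0^t\Delta$, and Gronwall's inequality gives $\Delta=0$.

An exact single-time theory needs more variables than $\phi(t)$ and $F(t,t)$. Every admissible value of this pair is an initial condition, and the collision integrals vanish at $t=0$. An exact autonomous equation for the pair alone would therefore have to be the collisionless one.

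## IV. Transformation to Single-Time Amplitudes

### A. Variables and Hamiltonian

Consider finite ordered rooted trees whose inner nodes have two or three children and whose leaves carry one of $2n$ labels. Let $\mathcal H$ be the complex Hilbert space with these trees as an orthonormal basis. Its product $\langle\cdot|\cdot\rangle$ is antilinear on the left. Trees of height at most $\ell$ span a finite-dimensional subspace $\mathcal H_\ell$, with $\mathcal H_0=\mathbb C^{2n}$. Joining two or three trees at a new root defines an isometry

$$\iota:\ \mathcal N=\mathcal H^{\otimes2}\oplus\mathcal H^{\otimes3}\ \to\ \mathcal H ,$$

whose range is the orthogonal complement of $\mathcal H_0$.

To each quadrature we assign an amplitude $u_a\in\mathcal H$, and we combine it with the mean field into $X_a=(\phi_a,u_a)$. We regard $\mathcal E=\mathbb R\oplus\mathcal H$ as a real Hilbert space, with product $(X_a,X_b)=\phi_a\phi_b+\operatorname{Re}\langle u_a|u_b\rangle$. Define

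$$w_a(X)=\tfrac1{\sqrt2}V_{abcd}\,\phi_b\,u_c\otimes u_d\ \oplus\ \tfrac1{\sqrt6}V_{abcd}\,u_b\otimes u_c\otimes u_d\ \in\mathcal N, \tag{9}$$

$$j(X)=V_{abcd}\,X_a\otimes X_b\otimes X_c\otimes X_d\ \in\mathcal E^{\otimes4}. \tag{10}$$

The operator $I(\phi,u)=(0,iu)$ is antisymmetric on $\mathcal E$. Hence $\mathcal J=\frac23\,1\otimes I\otimes I\otimes I$ is antisymmetric on $\mathcal E^{\otimes4}$.

With one further variable $Y\in\mathcal E^{\otimes4}$, the single-time theory is

$$H(X,Y)=E_{\rm HF}+\operatorname{Re}\langle u_a|\iota w_a(X)\rangle+\big(j(X),Y\big), \tag{11}$$

$$\dot X=J\,\nabla_XH,\qquad \dot Y=-\mathcal J\,\nabla_YH=-\mathcal Jj(X). \tag{12}$$

In $E_{\rm HF}$ and $N$ we set $F_{ab}=\operatorname{Re}\langle u_a|u_b\rangle$. The matrix $J$ acts on the index $a$. Initially $Y=0$, and $u_a(0)\in\mathcal H_0$ is the $a$th column of $W(0,0)^{1/2}$. Equation (12) is a Hamiltonian system with a constant Poisson tensor and a polynomial Hamiltonian.

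**Equivalence.** *Equation (12) has a unique solution for all $t\ge0$. Its mean field $\phi$ and its overlaps*

$$W_{ab}(t,s)=\langle u_a(t)|u_b(s)\rangle \tag{13}$$

*form the unique solution of Eqs. (5)–(7). Along this solution $H=E_{\rm HF}+E_c$, and both $H$ and $N$ are constant.*

We first solve a linear problem and then impose self-consistency.

### B. The linear problem

Let $h(t)$ be a continuous real symmetric matrix, and let $w_a(t)\in\mathcal N$ be any continuous vectors. Put $\Sigma_{ab}(t,s)=\langle w_a(t)|w_b(s)\rangle$, and let $u$ solve

$$\dot u=J\Big[hu+\int_0^t\!ds\,\Sigma_R(t,s)u(s)+\iota w(t)\Big] \tag{14}$$

with the initial value above. We show that the overlaps (13) obey Eq. (6), that $R(t,t)=J$, and that

$$u(t)=-R(t,0)J\,u(0)+\int_0^t\!ds\,R(t,s)\,\iota w(s). \tag{15}$$

For $t\ge t'$, define the real response matrix $G$ by

$$\partial_tG(t,t')=J\Big[h(t)G(t,t')+\int_{t'}^t\!ds\,\Sigma_R(t,s)G(s,t')\Big],\qquad G(t',t')=J. \tag{16}$$

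Substitution shows that Eq. (15) holds with $G$ in place of $R$. Iterating Eq. (16) gives an absolutely convergent series of time-ordered integrals. Summing that series from its earliest factor gives the adjoint equation

$$\partial_{t'}G(t,t')=-\Big[G(t,t')h(t')+\int_{t'}^t\!ds\,G(t,s)\Sigma_R(s,t')\Big]J. \tag{17}$$

Extend $G$ by $G(t',t)=-G(t,t')^T$. Since $\Sigma_R(s,t')^T=-\Sigma_R(t',s)$, the transpose of Eq. (17) shows that Eq. (16) holds for both orders of its time arguments.

The map $\iota$ is an isometry with range orthogonal to $u(0)$. Therefore

$$\langle\iota w_a(t)|u_b(t')\rangle=-\int_0^{t'}\!ds\,[\Sigma(t,s)G(s,t')]_{ab}.$$

Taking the overlap of Eq. (14) with $u(t')$ now gives Eq. (6), with $G$ in place of $R$ in the last term. We subtract Eq. (16) from twice the imaginary part of this equation. The difference $Z=R-G$ satisfies

$$\partial_tZ(t,t')=J\Big[h(t)Z(t,t')+\int_0^t\!ds\,\Sigma_R(t,s)Z(s,t')\Big].$$

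For fixed $t'$, this homogeneous Volterra equation determines $Z$ from $Z(0,t')$. From $Z(0,0)=0$ we obtain $Z(t,0)=0$. Then $Z(0,t')=-Z(t',0)^T=0$, and so $Z$ vanishes everywhere. Thus $G=R$, which proves the three assertions.

Applying $\iota^\dagger$ to Eq. (15) gives

$$\iota^\dagger u_a(t)=\int_0^t\!ds\,R_{ab}(t,s)\,w_b(s). \tag{18}$$

Nothing in this subsection used the positivity of $\langle\cdot|\cdot\rangle$.

### C. Self-consistency

Consider Eqs. (5) and (14) together, with $w=w(X)$ and with $h$ and $\zeta$ computed from the overlaps. Their right-hand sides are polynomials in the earlier values of $X$. Picard iteration gives a unique solution, which continues as long as $X$ stays bounded.

By Eq. (9), $\langle w_a(t)|w_b(s)\rangle$ is the Beliaev self-energy (7). Section IV B therefore shows that $(\phi,W)$ solves the Kadanoff-Baym equations.

It remains to identify this motion with Eq. (12). Set $Y(t)=-\mathcal J\int_0^tj(X(s))\,ds$. We have

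$$(X_a(t),X_b(s))=(C+F)_{ab},\qquad (IX_a(t),X_b(s))=\tfrac12R_{ab}.$$

The last term of Eq. (11) is consequently

$$(j,Y)=\int_0^t\!ds\,\psi(t,s),\qquad \psi=\tfrac1{12}(C+F)\cdot\{R^3\}. \tag{19}$$

Now vary $X(t)$, keeping $Y$ and the earlier values $X(s)$ fixed. Using Eq. (18) in the term that contains $\delta w$, we find

$$\delta H=\delta E_{\rm HF}+\operatorname{Re}\langle\delta u_a|\iota w_a\rangle+\int_0^t\!ds\,(R\cdot\delta\Sigma_F+\delta\psi). \tag{20}$$

The real and imaginary parts of Eq. (7) are

$$\Sigma_F=\{\tfrac16F^3+\tfrac12CF^2-\tfrac18(C+F)R^2\},$$

$$S_R=\{\tfrac12F^2R-\tfrac1{24}R^3\},\qquad \Sigma_R=S_R+\{CFR\}.$$

The symmetry of the contraction then gives

$$R\cdot\delta\Sigma_F=(\delta C+\delta F)\cdot\{\tfrac12F^2R-\tfrac18R^3\}+\delta F\cdot\{CFR\}-\tfrac14\,\delta R\cdot\{(C+F)R^2\},$$

$$\delta\psi=\tfrac1{12}(\delta C+\delta F)\cdot\{R^3\}+\tfrac14\,\delta R\cdot\{(C+F)R^2\}.$$

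The terms with $\delta R$ cancel, and the sum is $\Sigma_R\cdot\delta F+S_R\cdot\delta C$. We insert $\delta F_{ab}=\operatorname{Re}\langle\delta u_a|u_b(s)\rangle$ and $\delta C_{ab}=\delta\phi_a\,\phi_b(s)$, and use $\nabla_uE_{\rm HF}=hu$. Equation (20) becomes

$$\nabla_\phi H=\partial_\phi E_{\rm HF}+\zeta,\qquad \nabla_uH=hu+\int_0^t\!ds\,\Sigma_R(t,s)u(s)+\iota w. \tag{21}$$

These are the forces in Eqs. (5) and (14), so $(X,Y)$ solves Eq. (12). Without the variation, the same formulas give

$$H-E_{\rm HF}=\int_0^t\!ds\,(R\cdot\Sigma_F+\psi)=\int_0^t\!ds\,\Big[R\cdot\{\tfrac16F^3+\tfrac12CF^2\}-\tfrac1{24}(C+F)\cdot\{R^3\}\Big]=E_c .$$

Every solution of Eq. (12) conserves $H$, because $J$ and $\mathcal J$ are antisymmetric. Moreover, $H$ is invariant under $X\to e^{\theta J}X$ at fixed $Y$, so $(JX,\nabla_XH)=0$. It follows that

$$\|X\|^2=2N+n \tag{22}$$

is constant. The solution therefore exists for all times. It is unique because the vector field in Eq. (12) is Lipschitz on bounded sets. Together with the uniqueness shown in Sec. III, this completes the proof.

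In particular, the self-consistent Beliaev equations never blow up. Their solution is a positive semidefinite kernel with $R(t,t)=J$, so the density matrix obeys the uncertainty principle at all times.

### D. The density-matrix equations

At equal times, Eqs. (6) and (21) give

$$\frac d{dt}F=J(hF+\Gamma)+\text{transpose},$$

where

$$\Gamma_{ab}=\operatorname{Re}\langle\nabla_{u_a}(H-E_{\rm HF})|u_b\rangle=2\operatorname{Im}\int_0^t\!ds\,[\Sigma(t,s)W(t,s)^T]_{ab}.$$

The first expression evaluates the full collision integral from the present state alone.

The earlier equivalences approximate the second expression. In the Markov step of Ref. [4], $X(s)$ is replaced by the free backward evolution of $X(t)$, and the integral is extended to the remote past with a convergence factor. This leads to the collision terms of Ref. [3]. In the ansatz of Refs. [5,6], $u(t)$ is replaced inside the overlaps by the Hartree-Fock evolution of $u(s)$. Equation (13) is the exact reconstruction formula that both prescriptions approximate.

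## V. Conserving Closures

Let $P$ be the orthogonal projector onto a finite-dimensional complex subspace $\mathcal K$ of $\mathcal H$ that contains $\mathcal H_0$. We close the theory by restricting $H$ to $u_a\in\mathcal K$ and $Y\in(\mathbb R\oplus\mathcal K)^{\otimes4}$.

Write Eq. (12) as $\dot y=f(y)$, with $y=(X,Y)$. The closure is the finite system of ordinary differential equations

$$\dot y_{\mathcal K}=Pf(y_{\mathcal K}),\qquad y_{\mathcal K}(0)=y(0), \tag{23}$$

where $P$ acts only on the $u$ components. Below, $r=(2N+n)^{1/2}$, and $c$ denotes constants that depend only on $K$, $V$, $n$, and $N$.

**Conservation and convergence.**

1. *Every closure has a global solution that conserves $H$ and $N$. Its overlaps form a positive semidefinite kernel bounded by $r^2$.*

2. *For $\mathcal K=\mathcal H_\ell$ and every $T>0$,*
$$\sup_{t\le T}\|y(t)-y_{\mathcal K}(t)\|\le r\,e^{cT(1+T)}\,\frac{(cT)^\ell}{\ell!}. \tag{24}$$

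3. *For $0<\epsilon<1$, enlarging $\mathcal K$ at finitely many times, using only the current state, gives an error at most $\epsilon$ on $[0,T]$. The properties in the first statement are retained, and*
$$\dim\mathcal K\le c\,(1+T)^2\big[(1+T)^2+\ln(1/\epsilon)\big]. \tag{25}$$

By Eq. (13), the error in the two-time function is at most $2r$ times the error in $y$.

For the first statement, note that $P$ commutes with $J$ and that $PX=X$. Hence

$$(\nabla_XH,JP\nabla_XH)=0,\qquad (X,JP\nabla_XH)=-(JX,\nabla_XH)=0.$$

The $Y$ equation is unchanged, so $H$ and $N$ are conserved. Thus $\|X\|=r$ and $\|Y(t)\|\le ct$, and the solution is global. Positivity holds because overlaps form a Gram kernel.

For the second statement, all trajectories up to time $T$ lie in the convex set $\|X\|\le r$, $\|Y\|\le cT$. The polynomial $f$ is affine in $Y$. We can therefore choose $L=c(1+T)$ to bound both $f$ and its Lipschitz constant within unit distance of this set, in the complexified space. Subtracting Eq. (23) from $P\dot y=Pf(y)$ gives

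$$\|y-y_{\mathcal K}\|(t)\le\|(1-P)u(t)\|+L\int_0^t\!ds\,\|y-y_{\mathcal K}\|(s).$$

Gronwall's inequality yields

$$\|y-y_{\mathcal K}\|(t)\le e^{Lt}\sup_{s\le t}\|(1-P)u(s)\|. \tag{26}$$

Let $P_\ell$ project onto $\mathcal H_\ell$, and let $d_\ell(t)=\sup_{s\le t}\|(1-P_\ell)u(s)\|$. Since $\iota w(\phi,P_\ell u)$ lies in $\mathcal H_{\ell+1}$,

$$\|(1-P_{\ell+1})\,\iota w(X)\|\le\|w(\phi,u)-w(\phi,P_\ell u)\|\le c\,\|(1-P_\ell)u\|.$$

Equation (15) and the bound $\|R\|\le2r^2$ now give $d_{\ell+1}(t)\le c\int_0^td_\ell$. Starting from $d_0\le r$, we obtain $d_\ell(t)\le r(ct)^\ell/\ell!$. With Eq. (26), this proves Eq. (24).

For the third statement, start with $\mathcal K=\mathcal H_0$ and divide $[0,T]$ into $M=\lceil2LT\rceil$ equal steps. At the start of each step, consider the unrestricted flow (12) issuing from the current state. Its first $p$ Taylor coefficients in time follow from finitely many algebraic operations on that state. Add their $2np$ amplitude components to $\mathcal K$, and use Eq. (23) for the step. Enlarging $\mathcal K$ does not change the state, so the conservation laws are unaffected.

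By Picard iteration, the unrestricted flow is holomorphic for complex elapsed times of modulus less than $1/L$, where it stays within unit distance of its starting point. Cauchy's estimate bounds its Taylor remainder during the step by $\sum_{q>p}2^{-q}=2^{-p}$. Equation (26) then bounds the error made in the step by $e^{1/2}2^{-p}$. Earlier errors grow by at most $e^{1/2}$ per step, so the total is at most

$$Me^{M/2}\,2^{-p}\le e^M2^{-p}.$$

We choose $p=\lceil[M+\ln(1/\epsilon)]/\ln2\rceil$. Since $\dim\mathcal K\le2n(1+pM)$, Eq. (25) follows. The closure has $O((\dim\mathcal K)^4)$ real variables.

The identity $R(t,t)=J$ holds for the full flow, but we do not claim it for a closure. Its violation is bounded by the errors above and can be monitored during the evolution.

## VI. Higher-Order Self-Energies

We now let the functional $\Phi$ [17] contain finitely many diagrams $\gamma$ beyond the Hartree-Fock term, with nonzero real weights $c_\gamma$. A diagram is a connected graph with at least two vertices $V$ and no line from a vertex to itself. Each vertex has four lines, or three lines and one factor $\phi$.

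The vertices lie on the closed time contour. A line contributes $W(t_m,t_{m'})$ if vertex $m$ is later on the contour than $m'$. Each integrated vertex carries $-i\int dz$, and the contour turns at the largest fixed time. The usual rules define three weighted sums over diagrams:

- $E_c(t)$ sums over all ways of fixing one vertex at time $t$.
- $\zeta_a(t)$ is obtained from $E_c$ by deleting the factor $\phi_a(t)$ at the fixed vertex.
- $\Sigma_{ab}(t,s)$ sums over all ways of cutting a line and fixing its ends $a$ and $b$ at $t$ and $s$, with $a$ later on the contour.

The two-vertex diagrams with four and three lines, weighted by $1/48$ and $1/12$, reproduce Eqs. (7) and (8). The uniqueness argument of Sec. III applies unchanged.

**Equivalence at higher orders.** *For every such $\Phi$ there is an autonomous polynomial system, Eq. (31) below, with a maximal existence time $T_*>0$. On $[0,T_*)$, its mean field and overlaps are the solution of Eqs. (5) and (6). Its finite closures conserve energy and particle number. For each $T<T_*$, the closures of sufficiently large height $\ell$ exist on $[0,T]$ and have error $O((c_TT)^\ell/\ell!)$, with $c_T$ independent of $\ell$.*

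### A. Diagrams as operators

Higher-order self-energies need not be positive, so we allow $\langle\cdot|\cdot\rangle$ to be indefinite. Each space below is a Hilbert space, which supplies the norm, with a self-adjoint unitary that defines the Hermitian form $\langle\cdot|\cdot\rangle$. Adjoints and gradients refer to this form.

Given such a space $\mathcal H$, attach a factor $\mathbb C\oplus\mathcal H$ to each line $e$ of $\gamma$. On it, define

$$b_e(u)\,(z\oplus u')=\langle u|u'\rangle\oplus zu .$$

This operator is self-adjoint and real-linear in $u$. The expectation of $b_e(u)b_e(u')$ in the vector $1\oplus0$ is $\langle u|u'\rangle$.

Attach to each vertex $m$ a factor $\mathbb C^2$, with basis $\epsilon_0,\epsilon_1$ and form $\langle\epsilon_0|\epsilon_1\rangle=1$, $\langle\epsilon_0|\epsilon_0\rangle=\langle\epsilon_1|\epsilon_1\rangle=0$. Let $\sigma_m\epsilon_0=\epsilon_1$ and $\sigma_m\epsilon_1=0$. Then $\sigma_m$ is self-adjoint, and a power of $\sigma_m$ has nonzero expectation in $\epsilon_0$ only if it is the first power.

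Let $\mathcal V$ be the direct sum over $\gamma$ of the tensor products of these factors, each form multiplied by the sign of $c_\gamma$. Let $\Omega\in\mathcal V$ have, in summand $\gamma$, the product of all vectors $\epsilon_0$ and $1\oplus0$, multiplied by $|c_\gamma|^{1/2}$. Define the self-adjoint operator

$$v(X)=\bigoplus_\gamma\sum_m\sigma_m\,V_{abcd}\,b_{e_1}(u_a)\,b_{e_2}(u_b)\,b_{e_3}(u_c)\,b_{e_4}(u_d). \tag{27}$$

Here $e_1,\dots,e_4$ are the lines at $m$. At a three-line vertex, $\phi_d$ replaces the last factor.

For a line end $\alpha=(e,m)$, let $\bar\alpha$ be the other end. Let $A^\alpha_a(X)$ be the term of vertex $m$ with $b_e(u_a)$ deleted and the index $a$ left open. Put $\mathcal N(\mathcal H)=\bigoplus_\alpha\mathcal V$, with the form $\sum_\alpha\langle w^\alpha|w'^{\bar\alpha}\rangle$.

Starting from the positive space $\mathcal H_0=\mathbb C^{2n}$, set $\mathcal H_{\ell+1}=\mathcal H_0\oplus\mathcal N(\mathcal H_\ell)$. By induction, these finite-dimensional spaces are nested, with both the norm and the form preserved. Their completed union satisfies $\mathcal H=\mathcal H_0\oplus\mathcal N(\mathcal H)$. We take $\iota$ to be the inclusion of the second summand.

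Let $\dot U=-ivU$ with $U(0)=1$, so that $U^\dagger=U^{-1}$. Define $w_a^\alpha=U^\dagger A_a^\alpha U\Omega$. Then

$$\Sigma_{ab}(t,s)=\langle w_a(t)|w_b(s)\rangle,\qquad E_c=\langle U\Omega|vU\Omega\rangle. \tag{28}$$

Indeed, expanding the evolution operators produces contour-ordered products. The factors $\sigma_m$ retain only terms in which each vertex occurs once. Each uncut line then contributes the overlap of its two amplitudes in contour order. These are the rules stated above.

Now vary $X(t)$ in $E_c$ at fixed $U$. Varying $\phi$ gives $\zeta$. Varying $u$ gives $\delta v=\sum_\alpha A^\alpha_a\,b_e(\delta u_a)$, and the other end of $e$ occurs once, in either $U$ or $U^\dagger$. The first case contributes $-i\int_0^tds\,\Sigma_{ab}(t,s)\langle\delta u_a|u_b(s)\rangle$, and the second its complex conjugate. Thus

$$\delta E_c=\zeta_a\,\delta\phi_a+\int_0^t\!ds\,(\Sigma_R\cdot\delta F+\Sigma_F\cdot\delta R). \tag{29}$$

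### B. Single-time equations

The state consists of $X$, a bounded operator $U$ and a trace-class operator $\mu$ on $\mathcal V$, and a bounded real-linear map $B:\mathcal H\to\mathcal N(\mathcal H)$. With $D_a=\iota^\dagger u_a-Bu_a$, define

$$H=E_{\rm HF}+\operatorname{Re}\operatorname{Tr}(\mu v)+\operatorname{Re}\langle D_a|w_a\rangle . \tag{30}$$

The equations of motion are

$$\dot X=J\nabla_XH,\qquad \dot U=-ivU,\qquad \dot B=2\operatorname{Im}\langle\,\cdot\,|u_b\rangle\,w_b,\qquad \dot\mu=-i[v,\mu]-Q, \tag{31}$$

where

$$Q=i\sum_{\alpha,a}\big[A^\alpha_a,\ |U\Omega\rangle\langle UD^{\bar\alpha}_a|\,\big].$$

Initially $U=1$, $B=0$, and $\mu=|\Omega\rangle\langle\Omega|$, with $X(0)$ as before. The vector field is a bounded polynomial on a Banach space, so there is a unique maximal solution.

To check conservation, we collect the contributions to $\dot H$. That of $X$ vanishes by antisymmetry. That of $U$ is

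$$\operatorname{Re}\sum_\alpha\langle D^{\bar\alpha}_a|\,iU^\dagger[v,A^\alpha_a]U\Omega\rangle=\operatorname{Re}\operatorname{Tr}(Qv),$$

which cancels that of $\mu$. That of $B$ is $-R_{ab}(t,t)\operatorname{Re}\langle w_b|w_a\rangle$, which vanishes because $R(t,t)$ is antisymmetric. Invariance under $X\to e^{\theta J}X$ conserves $N$ as before.

To prove equivalence, solve Eqs. (5) and (14) with the new $w$ and $\zeta$. These depend only on earlier values of $X$ and are Lipschitz on bounded sets of paths. The solution therefore exists as long as $X$ is bounded. Section IV B and Eq. (28) show that it solves the Kadanoff-Baym equations.

Define $U$ and $B$ by Eq. (31), and put $\mu=|U\Omega\rangle\langle U\Omega|$. Equation (18) says that $D=0$. Hence $Q=0$, the equation for $\mu$ holds, and $H=E_{\rm HF}+E_c$. The variation of the last term in Eq. (30) reduces to

$$\operatorname{Re}\langle\delta D_a|w_a\rangle=\operatorname{Re}\langle\delta u_a|\iota w_a\rangle-\int_0^t\!ds\,\Sigma_F\cdot\delta R .$$

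Adding Eq. (29) gives the forces (21). We have thus constructed the solution of Eq. (31). The construction extends over all of $[0,T_*)$, since $X$ is bounded on each compact subinterval.

The closure of height $\ell$ replaces $\nabla_uH$ by $P_\ell\nabla_uH$. The projector is self-adjoint for the form, so both conservation proofs still apply. For $u_a\in\mathcal H_\ell$, the operators $v$, $A^\alpha_a$, and $U$ preserve the part of $\mathcal V$ built on $\mathcal H_\ell$. The vectors $w_a$ and $D_a$ lie in $\mathcal N(\mathcal H_\ell)$. Only finite-dimensional restrictions of $U$, $\mu$, and $B$ therefore enter the closure.

Finally, $w$ is Lipschitz in the earlier values of $X$ and maps paths in $\mathcal H_\ell$ into $\mathcal N(\mathcal H_\ell)$. Equation (15) again gives $d_{\ell+1}(t)\le c_T\int_0^td_\ell$. Equation (26) holds while the closure stays within unit distance of the exact trajectory. For large $\ell$, that bound keeps it there throughout $[0,T]$, which proves the statement.

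With an indefinite form, the norm of $X$ could diverge while its overlaps remain finite. Beyond second order, we have therefore not shown that $T_*$ equals the lifetime of the Kadanoff-Baym solution.

## VII. Conclusion

The self-consistent Beliaev theory of a trapped condensate is exactly a single-time theory. The Hamiltonian (11) generates its mean field and its full two-time Green's function for all times. This removes the Markov approximation from the equivalence of Ref. [4], and it also dispenses with the ansatz on which Refs. [6,7] rest.

Restricting the Hamiltonian gives finite kinetic theories that conserve energy and particle number, remain bounded, and converge to the two-time theory with explicit error bounds. Equivalence and conserving, convergent closures exist locally in time at every finite diagrammatic order.

These results assume finitely many trap modes and an uncorrelated initial state. They compare kinetic theories with each other. They do not address accuracy relative to the many-body Schrödinger equation or the gaplessness of the self-energy, and we make no claim about numerical efficiency.
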